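# Uniform long-time asymptotics of the Fokas–Lenells equation to all orders

Claude

*Autonomous unpublished manuscript*

**Abstract.** We expand the solitonless solution of the Fokas–Lenells equation on the line to every order allowed by the decay of the initial data. For smooth data the expansion is uniform on the whole line, and for sufficiently localized data the error after the leading term has exact order $t^{-3/2}\log^2t$. We also obtain soliton resolution in the energy norm and an explicit tail of size $x^{-3/4}$.

## 1. Introduction

The Fokas–Lenells (FL) equation
$$u_{tx}+\alpha\beta^2u-2i\alpha\beta u_x-\alpha u_{xx}+\sigma i\alpha\beta^2|u|^2u_x=0,\qquad \alpha>0,\ \beta\neq0,\ \sigma=\pm1,$$
is an integrable relative of the nonlinear Schrödinger (NLS) equation. It was found by Fokas [11] and derived for short optical pulses by Lenells [17]. Its inverse scattering transform and solitons were constructed in [18]. Write $u=e^{2i\alpha\beta t}U(x+\alpha t,\alpha\beta^2t)$, conjugate $U$ if $\sigma=-1$, and rename the variables. For both signs the Cauchy problem becomes
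$$u_{xt}+u+i|u|^2u_x=0,\qquad u(x,0)=u_0(x).\tag{1.1}$$
Let $H^{k,s}$ consist of the functions with $\langle x\rangle^s\partial^ju\in L^2$ for $j\le k$, and let $H^{\infty,s}=\bigcap_kH^{k,s}$.

Xu and Fan [21] applied the Deift–Zhou method [9] to solitonless solutions. They gave the leading term of $u_x$, with a stated error $O(t^{-1})$, when $x/t$ stays away from zero. Their proof uses that the reflection coefficient vanishes to infinite order at the origin. By Proposition 2.1 below, this fails even for Schwartz data whenever
$$\kappa=\int_{\mathbb R}\left(u_0+i|u_0|^2u_0'\right)dx\tag{1.2}$$
is nonzero. Cheng and Fan [4] treated generic data in $H^{3,3}$, with solitons, in fixed cones and with error $O(t^{-3/4})$. Leading-order results for the related massive Thirring model are in [3, 12, 22]. For NLS, higher-order expansions are known for defocusing Schwartz data [10] and for small data [14], and the leading order for weights $s>1/2$ is treated in [5].

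We prove the following results for data without spectral singularities. No smallness and no condition at the origin are imposed.

1. For solitonless $u_0\in H^{2,s}$, $s>1/2$, both $u$ and $u_x$ have expansions with remainder $O(t^{-(1+\mu)/2})$ for every $\mu<s-\frac12$. They hold uniformly for $|x|\ge c_0t$, and for all $x\in\mathbb R$ if $u_0\in H^{\infty,s}$. This is the main result, Theorem 3.6.
2. For $s>5/2$ the error after the leading term is $O(t^{-3/2}\log^2t)$. This is sharp for every nonzero solitonless solution (Corollary 3.7).
3. With simple eigenvalues and $u_0\in H^{\infty,s}$, the solution resolves into a multisoliton and radiation, uniformly on the line and in the energy norm (Theorem 3.8).
4. For $s>3/2$ and each $t>0$, the solution has an oscillating tail proportional to $\kappa x^{-3/4}$ (Corollary 3.9).

We approximate the reflection coefficient by an entire function and use a parabolic cylinder parametrix whose index varies with the spectral parameter. Such parametrices come from work on generalized sine kernels [15, 16], and the recursive matching follows [8]. Two further points give uniformity and allow rough reflection coefficients. The parametrix is used on discs only slightly wider than the stationary zone. The approximation error is then estimated as an oscillatory integral, which gains almost a factor $t^{-1/4}$ over its norm.

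Section 2 sets up the Riemann–Hilbert problem and Section 3 derives the asymptotics. Three technical proofs are in the Appendix.

## 2. The Riemann–Hilbert problem

We write $h^*(z)=\overline{h(\bar z)}$ and $e^{c\hat\sigma_3}X=e^{c\sigma_3}Xe^{-c\sigma_3}$, where $\sigma_j$ are the Pauli matrices. Values of sectionally analytic functions at $0$ and $\infty$ are limits along the imaginary axis.

### 2.1. General facts

Let $\Sigma$ consist of finitely many oriented segments, rays and circles, and let $\omega\in L^2\cap L^\infty(\Sigma)$. A solution of the problem with jump $I+\omega$ is a matrix $M$ such that $M-I$ is the Cauchy transform of an $L^2$ function and $M_+=M_-(I+\omega)$. Equivalently,
$$M(z)=I+\frac1{2\pi i}\int_\Sigma\frac{M_-\omega}{\xi-z}\,d\xi,\qquad M_-=I+C_-(M_-\omega).\tag{2.1}$$
Poles are included as triangular jumps on small circles. We use two known facts.

**(F1)** The $L^2$ norm of the Cauchy operator $C_-$ is bounded in terms of the number of pieces of $\Sigma$ [6]. Hence $\|M_--I\|_2\le C\|\omega\|_2$ if $\|\omega\|_\infty$ is small.

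**(F2)** If $\Sigma$ is a disjoint union of $\mathbb R$ and circles, and the jump is continuous, unimodular and equal to $I$ at infinity, then the equation for $M_-$ is Fredholm of index zero [23].

### 2.2. The problem for the FL equation

Put $q=u_x$. Equation (1.1) is the compatibility condition of
$$\psi_x=\begin{pmatrix}-\frac{iz}2&q\\ \frac z2\bar q&\frac{iz}2\end{pmatrix}\psi,\qquad
\psi_t=\begin{pmatrix}-\frac i{2z}-\frac i2|u|^2&\frac{iu}z\\-\frac i2\bar u&\frac i{2z}+\frac i2|u|^2\end{pmatrix}\psi.\tag{2.2}$$
This is the Lax pair of [18], with $z$ equal to twice the square of the spectral parameter used there.

At $t=0$ let $\psi^\pm\sim e^{-izx\sigma_3/2}$, $x\to\pm\infty$, be the Jost solutions, with columns $\psi_j^\pm$. For real $z$,
$$\psi^+=\psi^-\begin{pmatrix}a^*&b\\ \frac z2b^*&a\end{pmatrix},\qquad |a|^2-\tfrac z2|b|^2=1.$$
As in [20], set
$$L=\begin{pmatrix}1&0\\ \frac i2\bar q&1\end{pmatrix}g^{\sigma_3},\qquad g=\exp\Big(\frac i2\int_{-\infty}^x|q|^2\Big).$$
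Then $\phi=L^{-1}\psi$ solves the Zakharov–Shabat system
$$\phi_x=\left(-\tfrac{iz}2\sigma_3+Q\right)\phi,\qquad Q=\begin{pmatrix}0&qg^{-2}\\(\frac14|q|^2\bar q-\frac i2\bar q_x)g^2&0\end{pmatrix}.\tag{2.3}$$
In particular $a$ is analytic in $\mathbb C_+$ and continuous up to $\mathbb R$, and $a(\infty)=g(+\infty)$.

**Proposition 2.1.** *Let $u_0\in H^{k,s}$, $k\ge2$, $s>1/2$. Then $a-a(\infty)$ and $\langle z\rangle^kb/z$ belong to $H^s(\mathbb R)$. Moreover $a(0)=1$ and $(b/z)(0)=i\kappa$.*

The proof is in the Appendix. **We assume throughout that $a$ has no real zeros and that its zeros $z_1,\dots,z_N\in\mathbb C_+$ are simple.** For small data this holds with $N=0$. Define
$$r=\frac ba,\qquad f=\frac rz,\qquad \tilde r=\frac z2r^*,\qquad d=1-r\tilde r=|a|^{-2},\qquad \nu=-\frac{\log d}{2\pi}.$$
Thus $\langle z\rangle^kf\in H^s$ and $f(0)=i\kappa$. Define $c_j$ by $\psi_2^+=c_ja'(z_j)\psi_1^-$ at $z_j$.

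Let $\theta=xz+t/z$. We seek $M$, equal to $I$ at infinity, with
$$M_+=M_-V\ \text{ on }\mathbb R,\qquad V=\begin{pmatrix}1&re^{-i\theta}\\-\tilde re^{i\theta}&d\end{pmatrix}.\tag{2.4}$$
The only poles of its columns $M_1,M_2$ are simple and satisfy
$$\operatorname{Res}_{z_j}M_2=c_je^{-i\theta(z_j)}M_1(z_j),\qquad \operatorname{Res}_{\bar z_j}M_1=\tfrac12\overline{z_jc_je^{-i\theta(z_j)}}\,M_2(\bar z_j).\tag{2.5}$$

**Proposition 2.2.** *For any $f$ with $\langle z\rangle^2f\in H^s$ and any discrete data, (2.4)–(2.5) is uniquely solvable for all $x,t$, and $|M_{11}(0)|=1$. The formulas*
$$u=\frac{M_{12}(0)}{M_{11}(0)},\qquad u_x=\frac{i\lim_{z\to\infty}zM_{11}M_{12}}{M_{11}(0)^2}\tag{2.6}$$
*give a continuous function and its continuous derivative, and*
$$u_x(x,t)=u_x(x,0)-\int_0^t(u+i|u|^2u_x)\,dt'.\tag{2.7}$$
*For the scattering data of $u_0$ we have $u(\cdot,0)=u_0$.*

*Proof.* Since $r(0)=0$, $V$ is continuous and (F2) applies. If a row $(m_1,m_2)$ satisfies the jump and residue conditions, so does $(\frac z2m_2^*,m_1^*)$. Their determinant $F=m_1m_1^*-\frac z2m_2m_2^*$ is therefore entire, and
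$$F=|m_{1+}|^2-\tfrac z2|m_{2-}|^2\quad\text{on }\mathbb R.$$
Suppose $m_2(\infty)=0$. The jump of $m_2$ is $re^{-i\theta}m_{1+}$, and $zr\in L^2\cap L^\infty$. So, apart from its poles, $zm_2$ is a constant plus an $L^2$ Cauchy transform. Liouville's theorem gives $F\equiv|m_1(\infty)|^2$.

For a homogeneous solution $F=0$. Its boundary values then vanish on $z<0$, so it vanishes identically. This proves unique solvability. For the first row of $M$ we have $F=1$, which gives $|M_{11}(0)|=1$.

Suppose first that $f\in C_c^\infty(\mathbb R\setminus\{0\})$. Put $(m_1,m_2)=(M_{11},M_{12})/M_{11}(0)$ and
$$\psi=\begin{pmatrix}m_1&m_2\\ \frac z2m_2^*&m_1^*\end{pmatrix}e^{-i\theta\sigma_3/2}.$$
Then $\det\psi=1$, and the jump and residue conditions of $\psi$ do not depend on $x,t$. So $\psi_x\psi^{-1}$ and $\psi_t\psi^{-1}$ are analytic in $\mathbb C\setminus\{0\}$. Expand them at $0$, where $(m_1,m_2)=(1,u)$, and at $\infty$, where $m_2=O(1/z)$. Liouville's theorem identifies them with the matrices in (2.2), and gives $q=u_x=i\lim zm_1m_2$. Hence (2.6) and (2.7) hold.

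For general $f$, choose such functions $f_n$ with $\langle z\rangle^2(f_n-f)\to0$ in $L^2$ and $z\langle z\rangle(f_n-f)\to0$ uniformly. By (2.1), both expressions in (2.6) converge locally uniformly in $(x,t)$, so the conclusions persist.

Finally, at $t=0$ the standard solution [1] for (2.3) solves our problem. In $\mathbb C_+$ it equals $L^{-1}(\psi_1^-,\psi_2^+/a)e^{izx\sigma_3/2}$, and its first row at $z=0$ is $g^{-1}(1,u_0)$. ∎

**Proposition 2.3.** *Given $u_0$, at most one solution of (2.7) belongs to $L^\infty(0,T;H^1(-\infty,X))$ for all $X,T$.*

*Proof.* Let $u,v$ be two solutions and $w=u-v$. For $x<X$ and $t\le1$,
$$\partial_t|w_x|^2+\partial_x|w|^2\le C|w||w_x||v_x|,\qquad |v_x|\le h(x):=|u_0'|+\int_0^1|v|\,dt,$$
and $h\in L^2(-\infty,X)$. Put $\mathcal A=\sup_{t<T}\int_{-\infty}^X|w_x|^2dx$ and $\mathcal B=\sup_{x<X}\int_0^T|w|^2dt$. Integration and Cauchy–Schwarz give $\mathcal A+\mathcal B\le C\|h\|_2\sqrt{T\mathcal A\mathcal B}$. So $w=0$ for small $T$, and we iterate. ∎

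Proposition 3.3 and (3.18) below show that (2.6) lies in this class. Our results therefore apply to any $H^1$ solution with datum $u_0$.

## 3. The long-time asymptotics

Until Section 3.4 we take $N=0$, and we use only $\langle z\rangle^kf\in H^s$ and $d>0$. For $x>0$ put
$$z_0=\sqrt{t/x},\qquad \tau=2\sqrt{xt}.$$
The stationary points of $\theta$ are $\pm z_0$. Fix $c_0,t_0>0$ and $0<\mu<s':=s-\frac12$. Decreasing $s$, we may assume that $(\mu,s']$ contains no integer. Set
$$R=|x|+t,\qquad \mathcal E=R^{-1/2}(tR)^{-\mu/4},\qquad \epsilon=R^{-1/2+3\eta},$$
where $\eta>0$ is small in terms of $s$ and $\mu$. In factors $R^{C\eta}$, the constant $C$ depends only on $s$. Thus, for $t\ge t_0$,
$$R^{C\eta}\big(\epsilon^{1+s'}+\epsilon(tR)^{-s'/4}\big)=O(\mathcal E).\tag{3.1}$$
It suffices to consider large $R$.

Write $f(z)=\int e^{izy}\check f(y)\,dy$, so that $\check f\in H^{k,s}$. Take $\chi\in C_c^\infty(-2,2)$ equal to $1$ on $[-1,1]$, and define the entire functions
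$$f_\lambda(z)=\int e^{izy}\chi(\lambda y)\check f(y)\,dy,\qquad 0<\lambda\le1.$$
Let $r_\lambda,\tilde r_\lambda,d_\lambda,\nu_\lambda,V_\lambda$ be formed from $f_\lambda$.

**Proposition 3.1.** *For every integer $l\ge0$,*
$$\|\langle z\rangle^2\partial^l(f_{\lambda/2}-f_\lambda)\|_2\le C\lambda^{s-l},\qquad \|\langle z\rangle^2f_\lambda'\|_2\le C\lambda^{-1/2}.$$
*For $j\le k$, $z^jf_\lambda$ is bounded in $H^s$ on the horizontal lines of the strip $|\operatorname{Im}z|\le\lambda$. In that strip it differs from $(z^jf)(\operatorname{Re}z)$ by $O(\lambda^c)$, for some $c>0$.*

*Proof.* Use Plancherel's theorem and Cauchy–Schwarz. The difference of the two cutoffs is supported in $|y|\asymp1/\lambda$. On the support of $\chi(\lambda y)$ we have $|e^{-y\operatorname{Im}z}-1|\le C|\lambda y|^c$, and we take $c<\min(1,s')$. ∎

It follows that $\nu_\epsilon$ is analytic in $|\operatorname{Im}z|\le\epsilon$, with $\operatorname{Im}\nu_\epsilon=O(\epsilon^c)$. Also $\omega=V-V_\epsilon$ satisfies
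$$\|\omega\|_\infty\le C\epsilon^{s'},\qquad \|\omega\|_2+\|\omega/z\|_{L^1\cap L^2}\le C\epsilon^s.\tag{3.2}$$

In each region we construct a parametrix $P$ such that $E=P(\infty)MP^{-1}$ has a jump $I+\omega$ obeying (3.2), with $\omega_{12}\in L^1$. By (2.1) and (F1), $E(0)=I+O(\epsilon^s)$ and
$$E_{12}(0)=\frac1{2\pi i}\int\frac{\omega_{12}}z\,dz+O(\epsilon^{2s}),\qquad \lim zE_{12}=-\frac1{2\pi i}\int\omega_{12}\,dz+O(\epsilon^{2s}).\tag{3.3}$$
Here $\epsilon^{2s}\le\epsilon^{1+s'}$. The integrals are controlled by the next lemma, proved in the Appendix.

**Lemma 3.2.** *Let $\mathcal I\subset\mathbb R\setminus\{0\}$ be an interval and $R^{-1}\le\varrho\le\epsilon$. On $\mathcal I$, let either $\Delta\equiv\infty$ or $\Delta=\big||z|-z_0\big|\ge\varrho$. Suppose that*
$$|\theta'|^{-1}\le C(\epsilon^2+\varrho^2/\Delta),\qquad |\Lambda|\le C,\qquad |\Lambda'|\le C/\Delta+\Lambda_1,\qquad \|\Lambda_1\|_2\le C\epsilon^{-1/2}.$$
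*Let $H=\sum H_\lambda$, summed over $\lambda=\epsilon,\epsilon/2,\epsilon/4,\dots$, where $\|\langle z\rangle\partial^lH_\lambda\|_2\le C\lambda^{s-l}$ for $l=0,1$. Then*
$$\Big|\int_{\mathcal I}H\Lambda e^{-i\theta}dz\Big|\le C\epsilon^{1+s'}.$$

### 3.1. Case 1: no contribution from stationary points

**Proposition 3.3.** *We have $|u|+|u_x|\le C\epsilon^{1+s'}$ in each of the following situations:*

*(a) $t\ge0$ and $x\le-c_0t$;*

*(b) $k=\infty$ and $-c_0t\le x\le tR^{-2\eta}$.*

*Proof.* Let $Z=\infty$ in (a) and $Z=R^\eta/4$ in (b). In the rectangle $|\operatorname{Re}z|<Z$, $|\operatorname{Im}z|<\epsilon$, put $P=e^{-i\theta\hat\sigma_3/2}T$, where
$$T=\begin{pmatrix}1&r_\epsilon\\0&1\end{pmatrix}\ \ (\operatorname{Im}z>0),\qquad T=\begin{pmatrix}1&0\\ \tilde r_\epsilon&1\end{pmatrix}\ \ (\operatorname{Im}z<0).\tag{3.4}$$
Put $P=I$ elsewhere. In the rectangle,
$$\operatorname{Im}\theta=-(t/|z|^2-x)\operatorname{Im}z,\qquad t/|z|^2-x\ge cR^{1-2\eta}.$$
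So $P$ is bounded, $P(0)=I$, and $\omega$ is $O(R^{-\infty})$ on the horizontal sides, in all the norms used above. In (b) the same holds on the vertical sides and on $\mathbb R\setminus[-Z,Z]$, because $f$ and $f_\epsilon$ decrease rapidly.

On $(-Z,Z)$ we have $\omega=P_-(V-V_\epsilon)P_+^{-1}$ and $\omega_{12}=z(f-f_\epsilon)e^{-i\theta}$. Apply Lemma 3.2 with $\Lambda=1$ and $\Delta=\infty$, then (3.3) and (2.6). ∎

### 3.2. Case 2: $x\ge tR^{-2\eta}$ and $t\ge t_0$

Put $\varrho=z_0\tau^{-1/2}R^\eta$. Since $x\ge\frac12R^{1-2\eta}$ and $\tau=2xz_0$,
$$z_0\le R^\eta,\quad (tR)^{1/2}R^{-\eta}\le\tau\le R,\quad R^{-1}\le\varrho\le R^{-\eta/2}\epsilon,\quad \frac{x\varrho^2}{z_0}=\frac{R^{2\eta}}2.\tag{3.5}$$
In particular $\varrho/z_0\to0$. Let $\mathbb D_\pm$ be the discs $|z\mp z_0|<2\varrho$.

#### 3.2.1. Conjugation and the outer parametrix

Define
$$\delta(z)=\exp\Big(-i\int_{|\xi|>z_0}\frac{z\,\nu_\epsilon(\xi)}{\xi(\xi-z)}\,d\xi\Big).$$
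Then $\delta(0)=1$, $\delta^*=1/\delta$ and $\big|\log|\delta|\big|\le\pi\|\nu_\epsilon\|_\infty$. For real $|z|>z_0$ we have $\delta_+=\delta_-/d_\epsilon$.

Outside the discs put $P^{\rm out}=\delta^{\sigma_3}e^{-i\theta\hat\sigma_3/2}T$, with $T=I$ for $|\operatorname{Im}z|>\varrho$. In the strip $|\operatorname{Im}z|<\varrho$, use (3.4) if $|\operatorname{Re}z|<z_0$, and otherwise
$$T=\begin{pmatrix}1&0\\-\tilde r_\epsilon/d_\epsilon&1\end{pmatrix}\ \ (\operatorname{Im}z>0),\qquad T=\begin{pmatrix}1&-r_\epsilon/d_\epsilon\\0&1\end{pmatrix}\ \ (\operatorname{Im}z<0).$$
The matrix $P^{\rm out}$ is bounded, equals $I$ at $0$, and has jump $V_\epsilon$ on $\mathbb R$. On the lines $\operatorname{Im}z=\pm\varrho$ outside the discs,
$$|\operatorname{Im}\theta|=x\varrho\,\big|1-z_0^2/|z|^2\big|\ge cR^{2\eta}.$$
Its jumps there are therefore $I+O(R^{-\infty})$.

#### 3.2.2. The model Riemann–Hilbert problem

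For complex $p,\tilde p$ with $p\tilde p\notin[1,\infty)$, temporarily write $d=1-p\tilde p$ and $\nu=-\frac1{2\pi}\log d$. Put
$$\gamma_\pm(\nu)=\frac{e^{\mp3\pi i/4}e^{\pi\nu/2}\Gamma(1\pm i\nu)}{\sqrt{2\pi}},\qquad \beta_1=p\gamma_+,\qquad \beta_2=\tilde p\gamma_-,$$
so that $\beta_1\beta_2=\nu$. Let $D_a^\phi(\zeta)=e^{-ia\phi}D_a(e^{i\phi}\zeta)$, where $D_a$ is the parabolic cylinder function. Define
$$\Psi(\zeta;p,\tilde p)=\begin{pmatrix}D^\phi_{i\nu}&\beta_1D^{\phi+\pi/2}_{-i\nu-1}\\ \beta_2D^\phi_{i\nu-1}&D^{\phi+\pi/2}_{-i\nu}\end{pmatrix},$$
with $\phi=-3\pi/4$ for $\operatorname{Im}\zeta>0$ and $\phi=\pi/4$ for $\operatorname{Im}\zeta<0$. This is the model of [13, 9, 7]. It is analytic in $(p,\tilde p)$, and the connection formulas for $D_a$, valid for all complex $a$, give
$$\det\Psi=1,\qquad \Psi_+=\Psi_-\begin{pmatrix}d&-p\\ \tilde p&1\end{pmatrix}\quad\text{on }\mathbb R.$$

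Recall the complete asymptotic expansion
$$D_a(\zeta)\sim\zeta^ae^{-\zeta^2/4}\Big(1-\frac{a(a-1)}{2\zeta^2}+\cdots\Big),\qquad |\arg\zeta|<\tfrac{3\pi}4.\tag{3.6}$$
It gives, locally uniformly in $(p,\tilde p)$,
$$\Psi=\hat\Psi\,\zeta^{i\nu\sigma_3}e^{-i\zeta^2\sigma_3/4}\mathcal T,\qquad \hat\Psi\sim I+\sum_{n\ge1}\Psi_n\zeta^{-n}.\tag{3.7}$$
In closed sectors away from $\mathbb R$ one can take $\mathcal T=I$. In the four sectors of opening $\pi/4$ adjacent to $\mathbb R$, in the order of the quadrants, one can take
$$\mathcal T=\begin{pmatrix}1&0\\ \tilde p&1\end{pmatrix},\quad\begin{pmatrix}1&-p/d\\0&1\end{pmatrix},\quad\begin{pmatrix}1&0\\-\tilde p/d&1\end{pmatrix},\quad\begin{pmatrix}1&p\\0&1\end{pmatrix}.$$
For even $n$, $\Psi_n$ is diagonal and polynomial in $\nu$. For odd $n$ it is off-diagonal, with entries $\beta_1$ and $\beta_2$ times polynomials in $\nu$.

#### 3.2.3. Scaling and matching

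In $\mathbb D_\pm$ set $w=\pm z/z_0$ and $\zeta=\sqrt\tau\,(1-w)/\sqrt w$. Then $\theta=\pm(\tau+\zeta^2/2)$ exactly. Define
$$\Psi^{(+)}=\Psi(\zeta;r_\epsilon(z),\tilde r_\epsilon(z)),\qquad \Psi^{(-)}=\sigma_1\Psi(\zeta;\tilde r_\epsilon(z),r_\epsilon(z))\sigma_1,$$
$$P^{\rm loc}=A_\pm^{\sigma_3}\Psi^{(\pm)}e^{i\theta\sigma_3/2},\qquad A_\pm=\delta\,\zeta^{\mp i\nu_\epsilon(z)}e^{\mp i\tau/2}.$$
Subtracting $\nu_\epsilon(z)$ in the integral for $\delta$ gives $A_\pm^2=e^{\mp i\Phi_\pm(w)}$, where, with $\nu_\epsilon$ in place of $\nu$,
$$\Phi_\pm(w)=\tau+\nu(\pm z_0w)\log\frac{\tau(1+w)^2}w+2w\int_{|y|>1}\frac{\nu(\pm z_0y)-\nu(\pm z_0w)}{y(y-w)}\,dy.\tag{3.8}$$
Thus $A_\pm$ is analytic in the disc. Both $A_\pm$ and $1/A_\pm$ are bounded on its boundary, since $\operatorname{Im}\nu_\epsilon=O(\epsilon^c)$, and hence inside.

The map $z\mapsto\zeta$ reverses the real axis at $z_0$ and preserves it at $-z_0$. It follows that $P^{\rm loc}$ has exactly the jump $V_\epsilon$ on both diameters. It is uniformly bounded.

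On the circles $|\zeta|\asymp R^\eta$, and the factors $\mathcal T$ (conjugated by $\sigma_1$ at $-z_0$) agree with $T$. By (3.7), for every $K$,
$$P^{\rm loc}(P^{\rm out})^{-1}=I+\sum_{n=1}^K\tau^{-n/2}J_n+O(R^{-K\eta}),\qquad J_n=\frac{w^{n/2}}{(1-w)^n}A_\pm^{\sigma_3}\Psi_n^{(\pm)}A_\pm^{-\sigma_3}.$$

Starting from $G_0=G_0^{\rm in}=I$, define
$$F_n=\sum_{l=1}^nG^{\rm in}_{n-l}J_l,\qquad G_n=\sum_\pm(\text{principal part of }F_n\text{ at }\pm z_0),\qquad G_n^{\rm in}=G_n-F_n.\tag{3.9}$$
Each $G_n^{\rm in}$ is analytic in the discs. Each $G_n$ is rational, diagonal for even $n$ and off-diagonal for odd $n$. On the circles $\tau^{-n/2}J_n=O(R^{-n\eta})$. Induction and Cauchy's estimates give the same bound for $\tau^{-n/2}G_n$ and $\tau^{-n/2}G_n^{\rm in}$.

Choose $K\ge(s+3)/\eta$. Put $G=\sum_{n\le K}\tau^{-n/2}G_n$, and define $G^{\rm in}$ likewise. Outside the discs,
$$|G-I|\le\frac{Cz_0\tau^{-1/2}}{\operatorname{dist}(z,\{\pm z_0\})}.\tag{3.10}$$
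Our parametrix is $P=GP^{\rm out}$ outside the discs and $P=G^{\rm in}P^{\rm loc}$ inside.

#### 3.2.4. The error and the coefficients

**Proposition 3.4.** *In Case 2,*
$$u=\frac{G_{12}(0)}{G_{11}(0)}+O(\epsilon^{1+s'}),\qquad u_x=\frac{i\lim zG_{12}}{G_{11}(0)^2}+O(\epsilon^{1+s'}).$$

*Proof.* By (3.9), $\omega=O(R^{-K\eta})$ on the circles. On the horizontal lines it is $O(R^{-\infty})$. There $\omega_{12}$ is integrable, because $\tilde r_\epsilon$ enters it with the factor $G_{12}^2$. Both contours have distance at least $R^{-1}$ from $0$, so they are negligible in (3.2) and (3.3).

On $\mathbb R$ we have $\omega=P_-(V-V_\epsilon)P_+^{-1}$, so (3.2) holds. By Cauchy–Schwarz, the diameters contribute $O(\varrho^{1/2}\epsilon^s)=O(\epsilon^{1+s'})$ to the integrals in (3.3). On the rest of $\mathbb R$, (3.10) gives $\|G-I\|_2\le C\varrho^{1/2}$, so replacing $G$ by $I$ costs the same amount. After this replacement,
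$$\omega_{12}=\delta_+\delta_-\,z\,e^{-i\theta}\times\begin{cases}f-f_\epsilon,&|z|<z_0,\\ f-f_\epsilon-f_\epsilon(d-d_\epsilon)/d_\epsilon,&|z|>z_0.\end{cases}$$

We check the hypotheses of Lemma 3.2 with $\Lambda=\delta_+\delta_-$. First, $|\theta'|^{-1}\le x^{-1}(1+z_0/\Delta)$, which suffices by (3.5). Next, integration by parts writes $(\log\delta)'$ as $O(1/\Delta)$ plus a Cauchy transform of $\nu_\epsilon'$, whose $L^2$ norm is $O(\epsilon^{-1/2})$. Finally, expand $f-f_\epsilon$ and $d-d_\epsilon$ as telescoping dyadic sums. The required bounds on $H_\lambda$ follow from Proposition 3.1 and the product rule, since each dyadic difference is $O(\lambda^{s'})$ uniformly.

Hence $E_{12}(0)$ and $\lim zE_{12}$ are $O(\epsilon^{1+s'})$. The formulas (2.6) do not change when the first row is multiplied by a constant, so we may insert $EP$ in them. Since $P(0)=G(0)$, $E(0)=I+O(\epsilon^s)$ and $\lim zG_{12}=O(\epsilon)$, the result follows. ∎

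Define $U_n$ and $\tilde U_n$ by expanding formally in $\tau^{-1/2}$, with the $G_n$ regarded as coefficients:
$$\frac{G_{12}(0)}{G_{11}(0)}=\sum_{n\ge0}\tau^{-n-1/2}U_n,\qquad \frac{i\lim zG_{12}}{G_{11}(0)^2}=z_0\sum_{n\ge0}\tau^{-n-1/2}\tilde U_n.\tag{3.11}$$
Truncation at order $K$ costs $O(R^{\eta-K\eta})$. So far these coefficients are computed from $f_\epsilon$. The next proposition, proved in the Appendix, returns to $f$. We abbreviate $\Phi_\pm=\Phi_\pm(1)$.

**Proposition 3.5.** *(i) For $2n\le\mu$ the same formulas define $U_n[f]$, and*
$$U_n[f]=\sum_{j=-n-1}^{n}\sum_{l=0}^{2n}c_{njl}(z_0)(\log\tau)^l\,e^{-i(j+1)\Phi_+-ij\Phi_-}.\tag{3.12}$$
*The $c_{njl}$ are $O(z_0)$ for bounded $z_0$. If $k=\infty$, they decrease rapidly as $z_0\to\infty$.*

*(ii) In Case 2, $(1+z_0)\tau^{-n-1/2}\big(U_n[f_\epsilon]-U_n[f]\big)=O(\mathcal E)$ for $2n\le\mu$, and $(1+z_0)\tau^{-n-1/2}U_n[f_\epsilon]=O(\mathcal E)$ for $2n>\mu$.*

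*The same statements hold for $\tilde U_n$.*

### 3.3. The main result

From now on $U_n$, $\tilde U_n$ and $\Phi_\pm$ are computed from $f$, and $\nu_\pm=\nu(\pm z_0)$.

**Theorem 3.6.** *Let $u_0\in H^{2,s}$, $s>1/2$, and suppose that $a$ has no zeros in $\overline{\mathbb C_+}$. Let $0<\mu<s-\frac12$ and $c_0,t_0>0$. Then, uniformly for $t\ge t_0$ and $|x|\ge c_0t$,*
$$u=\sum_{0\le n\le\mu/2}\tau^{-n-1/2}U_n+O(\mathcal E),\qquad u_x=z_0\sum_{0\le n\le\mu/2}\tau^{-n-1/2}\tilde U_n+O(\mathcal E),\tag{3.13}$$
*where $\mathcal E=t^{-\mu/4}(|x|+t)^{-1/2-\mu/4}$ and the sums are omitted for $x\le0$. If $u_0\in H^{\infty,s}$, then (3.13) holds uniformly for $t\ge t_0$ and all $x\in\mathbb R$.*

*The coefficients are determined by (3.9) and (3.11) and have the form (3.12). The leading terms of $u$ and $u_x$ are $u_++u_-$ and $-iz_0(u_+-u_-)$, where*
$$u_\pm=\frac{r(\pm z_0)\,e^{\pi\nu_\pm/2}\,\Gamma(1\pm i\nu_\pm)}{\sqrt{2\pi\tau}}\,e^{\mp i(\Phi_\pm+3\pi/4)},\qquad |u_\pm|^2=\frac{|\nu_\pm|}t,\tag{3.14}$$
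$$\Phi_\pm=\tau+\nu_\pm\log4\tau+2\int_{|y|>1}\frac{\nu(\pm z_0y)-\nu_\pm}{y(y-1)}\,dy.$$

*Proof.* In Case 2, combine Propositions 3.4 and 3.5 with (3.1). In Case 1, use Proposition 3.3. If $x>0$ there, then $z_0\ge R^\eta$ and $\tau=2t/z_0$, so the sums are $O(R^{-\infty})$ by Proposition 3.5(i). For large $R$ these cases cover the stated regions. The leading terms follow from
$$(G_1)_{12}=\sum_\pm\frac{r(\pm z_0)\gamma_\pm(\nu_\pm)e^{\mp i\Phi_\pm}}{1\mp z/z_0}.\qquad∎$$

We set $u_\pm=0$ for $x\le0$.

**Corollary 3.7.** *Let $s>5/2$ in Theorem 3.6. In the same regions, for $t\ge2$,*
$$|u-u_+-u_-|+|u_x+iz_0(u_+-u_-)|\le Ct^{-3/2}\log^2t.\tag{3.15}$$
*Along each ray $x/t=\mathrm{const}>0$,*
$$u=\sum_\pm u_\pm\Big(1\pm\frac{i\,(z_0\nu'(\pm z_0)\log\tau)^2}{2\tau}\Big)+O(t^{-3/2}\log t).\tag{3.16}$$
*The rate in (3.15) cannot be improved unless $u_0=0$.*

*Proof.* Take $2<\mu<\min(s',4)$. Then (3.15) follows from (3.12), (3.13) and $\tau=2t/z_0$.

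A term of $U_1$ contains $\log^2\tau$ only if two derivatives fall on the factors $\tau^{\mp i\nu}$. By the count in Appendix A.3, such terms come from the simple poles of $(G_3)_{12}$ and involve one stationary point at a time. At $z_0$ we may therefore freeze all other factors and replace $A_+^2$ by a constant times $e^{\ell\xi}$, where $\xi=1-w$ and $\ell=iz_0\nu'(z_0)\log\tau$. Omitting that constant, (3.9) gives
$$(G_1^{\rm in})_{12}=-\beta_1\frac{e^{\ell\xi}-1}\xi,\qquad (G_2^{\rm in})_{11}\big|_{\xi=0}=-\frac{\nu\ell^2}2.$$
The coefficient of $1/\xi$ in $(F_3)_{12}$ is then
$$\tfrac12\ell^2\big((\Psi_3)_{12}-\beta_1(\Psi_2)_{22}-\beta_1\nu\big)=-\tfrac i2\ell^2\beta_1,$$
because (3.6) gives $(\Psi_3)_{12}-\beta_1(\Psi_2)_{22}=\beta_1(\nu-i)$. At $-z_0$ one uses $(\Psi_3)_{21}-\beta_2(\Psi_2)_{11}=\beta_2(\nu+i)$, which reverses the sign. This proves (3.16).

If $u_0\ne0$, then $\nu\not\equiv0$ while $\nu(0)=0$, so $\nu\nu'\ne0$ somewhere. On the corresponding ray the two corrections oscillate as $e^{-i\tau}$ and $e^{i\tau}$, up to logarithmic phases. Their sum has size $t^{-3/2}\log^2t$ along a sequence $t\to\infty$. ∎

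### 3.4. Including solitons

Now allow $N\ge0$. Put $v_j=|z_j|^{-2}$ and
$$B(z)=\prod_{j:\,x>v_jt}\frac{1-z/\bar z_j}{1-z/z_j},\qquad c_j^+=c_j\exp\Big(-2i\int_{|\xi|>|z_j|}\frac{z_j\nu(\xi)}{\xi(\xi-z_j)}\,d\xi\Big).$$
Let $u^{\rm sol}$ be the $N$-soliton solution with data $r=0$ and $(z_j,c_j^+)$. Equal velocities are allowed.

**Theorem 3.8.** *Keep the hypotheses of Theorem 3.6, but allow simple zeros of $a$ in $\mathbb C_+$. Then (3.13) holds for $u-u^{\rm sol}$ and $u_x-u_x^{\rm sol}$, with $r$ replaced by $rB^{-2}$ and $\mathcal E$ replaced by*
$$\mathcal E+\big(t^{-1/2}+t^{-1/4-\mu/2}\big)\sum_je^{-c|x-v_jt|}$$
*for some $c>0$. In particular, let $u_0\in H^{\infty,s}$, $\mu\le1$ and $u_\pm^B=B(\pm z_0)^{-2}u_\pm$. Then*
$$\|u-u^{\rm sol}-u_+^B-u_-^B\|_{L^2(\mathbb R)}+\|u_x-u_x^{\rm sol}+iz_0(u_+^B-u_-^B)\|_{L^2(\mathbb R)}=O(t^{-\mu/2}).\tag{3.17}$$

*Proof.* We exchange growing residues for decaying ones, as in [2]. Let $M^B$ solve the problem without poles for $rB^{-2}$. Apply Sections 3.1 and 3.2 to it, taking $\delta=1$ and $G=I$ in Case 1. Put $Y=\delta(\infty)^{\sigma_3}M^B\delta^{-\sigma_3}$. At the points $p\in\{z_j,\bar z_j\}$, at $0$ and at $\infty$ we have $Y=EG$. Collect the numbers
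$$y=\big(Y(p)-I,\ Y'(p),\ Y(0)-I,\ \lim zY_{12}\big).$$
By (3.2), (3.3) and (3.10), $y=o(1)$ as $R\to\infty$, and $y=O(t^{-1/2}+\epsilon^s)$ when $x\asymp t$.

Up to a constant diagonal left factor, $M(B/\delta)^{\sigma_3}=XY$, where $X$ is rational and $X(\infty)=I$. Since $B(0)=\delta(0)=1$, we may apply (2.6) to $XY$. Its residue conditions are triangular, with coefficients that are fixed multiples of $g_j$ and $\bar g_j$, where
$$g_j=\big(c_j\delta(z_j)^2e^{-i\theta(z_j)}\big)^{\pm1}.$$
The exponent is $-1$ exactly when $x>v_jt$. Thus $|g_j|\le Ce^{-\operatorname{Im}z_j|x-v_jt|}$.

These conditions form a square linear system for the residues of $X$, with coefficients smooth in $(g,y)$. At $y=0$ it is a reflectionless problem, in which the poles with $g_j=0$ are absent. By Proposition 2.2 it is invertible for every $g\in\mathbb C^N$, and $|X_{11}(0)|=1$. By compactness, $(u,u_x)=\mathcal F(g,y)$ with $\mathcal F$ smooth for $g$ in a fixed ball and $y$ small. Since $\mathcal F(0,0)=0$,
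$$(u,u_x)=\mathcal F(g,0)+\mathcal F(0,y)+O(|g||y|).\tag{3.18}$$

The term $\mathcal F(0,y)$ is reconstructed from $M^B$, so Theorem 3.6 describes it. The term $\mathcal F(g,0)$ is the multisoliton with constants
$$c_j\delta(z_j)^2=c_j^++O(\epsilon^s+|x-v_jt|/t).$$
Unless $x\asymp t$, $g$ is exponentially small in $R$. This proves the pointwise statement, and integration in $x$ gives (3.17). ∎

**Corollary 3.9.** *Let $u_0\in H^{2,s}$, $s>3/2$, with or without solitons. For each fixed $t>0$, as $x\to+\infty$,*
$$u(x,t)=\frac{\kappa}{\sqrt\pi}\,\frac{t^{1/4}}{x^{3/4}}\cos\Big(2\sqrt{xt}+\frac\pi4\Big)+o(x^{-3/4}).$$

*Proof.* Take $1<\mu<\min(s',2)$, so that $\mathcal E=o(x^{-3/4})$. The soliton terms decay exponentially. As $z_0\to0$ we have $B(\pm z_0)\to1$, $r(\pm z_0)=\pm i\kappa z_0+o(z_0)$ and $\nu_\pm=O(z_0^3)$. Hölder continuity of $\nu$ gives $\Phi_\pm=\tau+o(1)$. Substitute in (3.14). ∎

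**Remark 3.10.** If $\kappa\ne0$, then $\langle x\rangle^{1/4}u(\cdot,t)\notin L^2$ for every $t>0$. So the persistence of $H^{2,1}$ stated in [19, Theorem 1.1] cannot hold without a restriction on the data. Integrating (2.7) over $\mathbb R$ confirms that a solution continuous in $H^{2,1}$ must have $\kappa=0$.

**Remark 3.11.** The interaction at the soliton centres can also be retained. For $x\asymp t$ and $\mu<\min(s',3/2)$, replace $Y$ by the explicit matrix $I+\tau^{-1/2}G_1$ in $\mathcal F(g,y)$. By (3.2) and the bounds in Appendix A.3, the error is $O(t^{-1/4-\mu/2})$. For the class $H^{3,3}$ of [4], this is $O(t^{-\vartheta})$ for every $\vartheta<1$. Real zeros and multiple zeros of $a$ are not treated here.

## Appendix A. Proofs of Proposition 2.1, Lemma 3.2 and Proposition 3.5

### A.1. Proof of Proposition 2.1

Consider $\phi_x=(-\frac{iz}2\sigma_3+W)\phi$ with $W\in H^{0,s}\subset L^1$. Each entry of the $n$-th Volterra term of its scattering matrix is a sum of at most $2^n$ integrals
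$$\pm\int_{x_1<\dots<x_n}e^{izy}w_1(x_1)\cdots w_n(x_n)\,dx,\qquad y=\sum e_jx_j.$$
Here the $w_j$ are entries of $W$, with $e_j=\pm1$ for off-diagonal entries and $e_j=0$ for diagonal ones.

If some $e_j\neq0$, this is the Fourier transform of a function of $y$. Use $\langle y\rangle^s\le n^s\sum_{e_j\ne0}\langle x_j\rangle^s$, pair with an $L^2$ function of $y$, and apply Cauchy–Schwarz in the weighted variable. The $H^s$ norm of the integral is then at most
$$Cn^{s+1}\|W\|_{H^{0,s}}\|W\|_1^{n-1}/(n-1)!.$$
In an off-diagonal entry $\sum e_j=\pm1$. Translating all the $x_j$ together shows that multiplication by $z$ amounts to applying $\pm i\sum\partial_{x_j}$ to the product. So $W\in H^{l,s}$ gives the corresponding bound for $z^l$ times that entry, with an extra factor $n^l$.

Apply this to $Q\in H^{k-2,s}$ from (2.3). Its scattering matrix differs from ours by a constant diagonal factor. We obtain $a-a(\infty)\in H^s$ and $z^jb\in H^s$ for $0\le j\le k-1$.

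Near $z=0$, substitute $\psi=\left(\begin{smallmatrix}1&u_0\\0&1\end{smallmatrix}\right)\phi$ instead. The scattering matrix is unchanged, and the potential becomes $zW$ with
$$W=\frac12\begin{pmatrix}-u_0\bar q&-2iu_0-u_0^2\bar q\\ \bar q&u_0\bar q\end{pmatrix}\in H^{0,s}.$$
The $n$-th term now carries a factor $z^n$, so the series for $b/z$ converges in $H^s_{\rm loc}$. Also $a(0)=1$ and
$$(b/z)(0)=\int\left(iu_0+\tfrac12u_0^2\bar q\right)dx=i\kappa.\qquad∎$$

### A.2. Proof of Lemma 3.2

It suffices to bound the integral with $H_\lambda$ by $C\epsilon\lambda^{s'}$. If $\lambda\le\epsilon^2$, this follows from $\|H_\lambda\|_1\le C\lambda^s$.

Let $\lambda>\epsilon^2$ and $\Delta_0=\varrho\epsilon/\lambda$. The set $\Delta\le\Delta_0$ contributes at most $C\Delta_0^{1/2}\lambda^s\le C\epsilon\lambda^{s'}$. On the rest, integrate by parts once. We have $\|\langle z\rangle H_\lambda\|_\infty\le C\lambda^{s'}$, and $1/\theta'$ is monotone and $O(\epsilon)$. So the boundary terms and the term with $(1/\theta')'$ are $O(\epsilon\lambda^{s'})$. The other two terms satisfy
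$$\int\frac{|H_\lambda'\Lambda|}{|\theta'|}\le C\lambda^{s-1}\big(\epsilon^2+\varrho^2\Delta_0^{-1/2}\big)\le C\epsilon\lambda^{s'},$$
$$\int\frac{|H_\lambda\Lambda'|}{|\theta'|}\le C\epsilon^{1/2}\lambda^s+C\lambda^{s'}(\epsilon^2\log R+\varrho)\le C\epsilon\lambda^{s'}.\qquad∎$$

### A.3. Proof of Proposition 3.5

(i) The Laurent coefficients produced by (3.9) are universal polynomials in the $w$-derivatives, at $w=1$, of the entries of $A_\pm^{\sigma_3}\Psi_l^{(\pm)}A_\pm^{-\sigma_3}$. Say that a Laurent series has weight $n$ if each monomial in its coefficient of $(1-w)^l$ contains at most $n+l$ derivatives.

Weights add under multiplication, and $J_n$ has weight $n$. The principal part of a series of weight $n$, expanded at the other stationary point, has weight $n-1$. By induction, $F_n$, $G_n$ and $G_n^{\rm in}$ have weight $n$. Hence each monomial in $U_n$ or $\tilde U_n$ has at most $2n$ derivatives and at most $2n+1$ factors.

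The recursion commutes with constant diagonal conjugation. So each monomial has one more factor of type $(1,2)$ than of type $(2,1)$. These factors are derivatives of $re^{\mp i\Phi_\pm}$ and $\tilde re^{\pm i\Phi_\pm}$, respectively, times analytic functions of $\nu$. Each derivative produces at most one $\log\tau$.

For the integral in (3.8), use
$$\Big|\partial_w^l\,\frac{h(y)-h(w)}{y-w}\Big|\le C\,[h^{(l)}]_\eta\,|y-w|^{\eta-1},\tag{A.1}$$
where $[\,\cdot\,]_\eta$ is the Hölder seminorm. If $l\le2n\le\mu$, then $\nu^{(l)}\in C^\eta$, so the differentiated integrals converge for $f$ itself. This proves (3.12). Every monomial contains a $w$-derivative, possibly of order zero, of $r=\pm z_0wf(\pm z_0w)$. Its other factors grow at most polynomially in $z_0$. This gives the bounds on $c_{njl}$.

(ii) Summing the dyadic bounds of Proposition 3.1 and using the chain rule gives, for $h\in\{f,r,\tilde r,\nu\}$,
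$$\|h_\epsilon^{(j)}\|_{C^\eta}\le C(1+\epsilon^{s'-\eta-j})\quad(j\ge0),\qquad \|(h-h_\epsilon)^{(j)}\|_{C^\eta}\le C\epsilon^{s'-\eta-j}\quad(j\le\mu).\tag{A.2}$$
Put
$$b_l=R^{l\eta}\max_{j\le l}z_0^j(1+\epsilon^{s'-\eta-j}),$$
so that $b_lb_{l'}\le Cb_{l+l'}$. By (A.1) and (A.2), a factor with $l$ derivatives is $O(b_l)$, and it is $O(z_0b_l)$ if it has type $(1,2)$. The power $R^{l\eta}$ absorbs the factors $\log\tau$ and $z_0^\eta$.

Since $z_0\tau^{-1/2}R^\eta=\varrho\le\epsilon$ and $\tau^{-1/2}R^{2\eta}\le1$,
$$\tau^{-n-1/2}|U_n[f_\epsilon]|\le C\tau^{-n-1/2}z_0b_{2n}\le C\epsilon\big[(\tau^{-1/2}R^{2\eta})^{2n}+\epsilon^{s'-\eta}\big].$$
If $2n>\mu$, then $2n>s'$, and we may replace the exponent $2n$ by $s'$. If $2n\le\mu$, the second estimate in (A.2) gives instead
$$\tau^{-n-1/2}|U_n[f_\epsilon]-U_n[f]|\le CR^{C\eta}z_0\tau^{-n-1/2}\max_{j\le2n}z_0^j\epsilon^{s'-j}\le CR^{C\eta}\epsilon^{1+s'}.$$
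Both claims now follow from (3.5) and (3.1). The same monomial bounds apply to $\tilde U_n$. ∎

## References

[1] R. Beals, R. Coifman, Scattering and inverse scattering for first order systems, Comm. Pure Appl. Math. 37 (1984).

[2] M. Borghese, R. Jenkins, K. McLaughlin, Long time asymptotic behavior of the focusing nonlinear Schrödinger equation, Ann. Inst. H. Poincaré Anal. Non Linéaire 35 (2018).

[3] T. Candy, H. Lindblad, Long range scattering for the cubic Dirac equation on $\mathbb R^{1+1}$, Differential Integral Equations 31 (2018).

[4] Q. Cheng, E. Fan, Long-time asymptotics for the focusing Fokas–Lenells equation in the solitonic region of space-time, arXiv:2010.08714.

[5] S. Cuccagna, D. Pelinovsky, The asymptotic stability of solitons in the cubic NLS equation on the line, Appl. Anal. 93 (2014).

[6] G. David, Opérateurs intégraux singuliers sur certaines courbes du plan complexe, Ann. Sci. École Norm. Sup. 17 (1984).

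[7] P. Deift, A. Its, X. Zhou, Long-time asymptotics for integrable nonlinear wave equations, in *Important Developments in Soliton Theory*, Springer, 1993.

[8] P. Deift, T. Kriecherbauer, K. McLaughlin, S. Venakides, X. Zhou, Strong asymptotics of orthogonal polynomials with respect to exponential weights, Comm. Pure Appl. Math. 52 (1999).

[9] P. Deift, X. Zhou, A steepest descent method for oscillatory Riemann–Hilbert problems, Ann. of Math. 137 (1993).

[10] P. Deift, X. Zhou, Long-time asymptotics for integrable systems. Higher order theory, Comm. Math. Phys. 165 (1994).

[11] A. S. Fokas, On a class of physically important integrable equations, Physica D 87 (1995).

[12] C. He, J. Liu, C. Qu, Massive Thirring model: inverse scattering and soliton resolution, arXiv:2307.15323.

[13] A. Its, Asymptotic behavior of the solutions to the nonlinear Schrödinger equation, and isomonodromic deformations of systems of linear differential equations, Dokl. Akad. Nauk SSSR 261 (1981).

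[14] J. Jendrej, T. Salvi, High-order long-time asymptotics for small solutions to the one-dimensional nonlinear Schrödinger equation, arXiv:2602.19374.

[15] N. Kitanine, K. Kozlowski, J. M. Maillet, N. Slavnov, V. Terras, Riemann–Hilbert approach to a generalized sine kernel and applications, arXiv:0805.4586.

[16] K. Kozlowski, Riemann–Hilbert approach to the time-dependent generalized sine kernel, arXiv:1011.5897.

[17] J. Lenells, Exactly solvable model for nonlinear pulse propagation in optical fibers, Stud. Appl. Math. 123 (2009).

[18] J. Lenells, A. S. Fokas, On a novel integrable generalization of the nonlinear Schrödinger equation, Nonlinearity 22 (2009).

[19] Y. Li, Q. Cheng, E. Fan, Existence of global solutions to the Fokas–Lenells equation with arbitrary spectral singularities, arXiv:2512.21536.

[20] D. Pelinovsky, Y. Shimabukuro, Existence of global solutions to the derivative NLS equation with the inverse scattering transform method, Int. Math. Res. Not. (2018).

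[21] J. Xu, E. Fan, Leading-order temporal asymptotics of the Fokas–Lenells equation without solitons, arXiv:1308.0755.

[22] A. Saalmann, Long-time asymptotics for the massive Thirring model, arXiv:1807.00623.

[23] X. Zhou, The Riemann–Hilbert problem and inverse scattering, SIAM J. Math. Anal. 20 (1989).
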